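\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.16in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\prob}{\mathbb P}
\newcommand{\expect}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Sharp Threshold for\\ Nearly Optimal Spanners in Random Temporal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Order the edges of $G_{n,p}$ uniformly at random, and allow only paths that respect this order. Casteigts, Raskin, Renken, and Zamaraev proved that $3\log n/n$ is a sharp threshold for the existence of a set of $2n+o(n)$ edges that joins every ordered pair of vertices by such a path. We give a short, self-contained proof of their theorem. Its core is a tail bound for reachability between two vertices, obtained by differentiating the expectation of one explicit function of the number of reached vertices. The rest is path counting and the inequalities of Markov and Chebyshev.

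The proof also strengthens the statement. A spanner with at most $(2+36/\log n)n$ edges exists a.a.s.\ once $np\ge 3\log n+12\log\log n$, and a.a.s.\ no spanner exists if $np-3\log n\to-\infty$. The same tools recover the reachability thresholds at $\log n/n$ and $2\log n/n$.
\end{abstract}

\section{Introduction}

In a temporal graph, each edge carries a time label, and a path may be followed only if its labels come in chronological order. The graph is \emph{temporally connected} if every vertex can reach every other in this way. A \emph{spanner} is a spanning subgraph that is still temporally connected, so spanners play the role that spanning trees play in static graphs.

When the labels are distinct and $n\ge4$, a spanner on $n$ vertices needs at least $2n-4$ edges~\cite{BS72}. It may need many more. Kempe, Kleinberg, and Kumar~\cite{KKK02} found examples requiring $\Omega(n\log n)$ edges, and Axiotis and Fotakis~\cite{AF16} found examples requiring $\Omega(n^2)$. Positive results therefore need an assumption on the graph. One such assumption is completeness, under which Baligacs~\cite{Bal26} recently obtained spanners of linear size. Another is randomness, which is our subject.

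\subsection{Contributions}

A \emph{random simple temporal graph} (RSTG) is an Erd\H{o}s--R\'enyi graph $G_{n,p}$ with a uniformly random order on its edges. The main theorem of Casteigts, Raskin, Renken, and Zamaraev~\cite[Theorem~5.12]{CRRZ} states that $3\log n/n$ is a sharp threshold for an RSTG to have a spanner with at most $(2+\delta)n$ edges, where
\begin{equation}\label{eq:delta}
\delta=\frac{56+14\log\log n}{\log n}.
\end{equation}
We give a simpler proof of this theorem, which uses no earlier result on temporal or random graphs.

\subsection*{Overview of the results}

The theorem is proved in the following stronger form.

\medskip\noindent
\textbf{Theorem~\ref{th:main}} (abridged)\textbf{.}
\textit{If $np-3\log n\to-\infty$, then a.a.s.\ an RSTG has no spanner. If $np\ge3\log n+12\log\log n$, then a.a.s.\ it has a spanner with at most $(2+36/\log n)n$ edges.}
\medskip

For comparison, the proof in~\cite{CRRZ} takes $np-3\log n$ of order $\log n/\log\log n$. At $p=(3+\eps)\log n/n$, with $0<\eps\le1$ fixed, our bound on the size becomes $2n+O(n^{1-\eps/3}\log^3n)$. The four reachability thresholds of~\cite{CRRZ} also follow, as listed in Table~\ref{tab:results}.

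\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{Property} & \textbf{Fails a.a.s.\ if $np\le$} & \textbf{Holds a.a.s.\ if $np\ge$} & \textbf{Theorem}\\ \hline
Point-to-point reachability & $L-\xi$ & $L+\log L+\xi$ & \ref{th:other}\\ \hline
Some vertex is a source & $2L-3\log L$ & $2L+\log L+\xi$ & \ref{th:other}\\ \hline
A fixed vertex is a source & $2L-3\log L$ & $2L+\log L+\xi$ & \ref{th:other}\\ \hline
Temporal connectivity & $3L-\xi$ & $3L+\log L+\xi$ & \ref{th:conn}\\ \hline
Nearly optimal spanner & $3L-\xi$ & $3L+12\log L$ & \ref{th:main}\\ \hline
\end{tabular}
\caption{Bounds proved below. Here $L=\log n$, and $\xi\to\infty$ arbitrarily slowly.}
\label{tab:results}
\end{table}

\subsection*{Related models and proofs}

The proof in~\cite{CRRZ} exposes the tree of earliest arrivals from a vertex one edge at a time, keeping track of the conditional distribution of the other labels. It uses a preliminary two-hop bound, truncates the waiting times, and applies Azuma's inequality. Separate arguments then handle the height of the tree and the passage from one source to all sources. Becker et al.~\cite{BCC23} extend this method to study giant components.

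Broutin, Kam\v{c}ev, and Lugosi~\cite{BKL24} reprove the reachability thresholds, and determine path lengths, using random recursive trees and branching processes. More recent analyses of reachable sets use couplings with sums of geometric variables~\cite{AMS26} or with an auxiliary multigraph with exponential labels~\cite{BLP26}. We know of no earlier proof of the spanner theorem other than the original one.

The constants $1$, $2$, and $3$ also occur in Janson's theorem on distances in randomly weighted complete graphs~\cite{Jan99}. There, with exponential weights, the waiting times are exactly independent, and tail bounds follow from their moment generating function. Theorem~\ref{th:tail} and the estimate in Section~\ref{sec:other} are counterparts of these bounds, and deducing the all-pairs threshold by a union bound follows Janson's plan.

\subsection{Overview of the techniques}

Scale time so that each vertex receives about one edge per unit of time. The number $N$ of vertices reached from a given vertex should then roughly obey the logistic equation $N'=N(n-N)/n$, under which the ratio $(n-N)/N$ decays like $\ee^{-s}$ in the time $s$. We show that, after a shift of the denominator, the \emph{expectation} of this ratio decays almost as fast. The dependence caused by each edge appearing only once is handled by one observation: deleting an edge that leaves the reached set does not change that set. It follows that a given vertex fails to reach another within time $s\le4\log n$ with probability $O(n\ee^{-s}\log n)$. This is small enough for a union bound over all pairs.

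The shape of the spanner is due to~\cite{CRRZ}: two trees at a pivot vertex, and individual paths for the vertices and pairs that the trees do not serve. In~\cite{CRRZ} the unserved pairs are counted by cutting time into about $\log\log n$ slices. We count them in one line, as a product of two exponential sums.

The other ingredients are known. The path counts in Section~\ref{sec:paths} appear in~\cite{AFST20,BKL24}. Lower bounds from vertices that stay isolated for a long time appear in~\cite{Jan99,CRRZ,BKL24}. Lemma~\ref{lem:drift} is in the spirit of Russo's formula~\cite{Rus81}, and we apply it by the standard method of potential functions.

\subsection{Organization of the document}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:paths} counts paths, Section~\ref{sec:growth} proves the tail bound, and Section~\ref{sec:thresholds} deduces the main theorem. Section~\ref{sec:other}, on which the main theorem does not depend, treats the other thresholds. Section~\ref{sec:conclusion} raises two questions.

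\section{Preliminaries}\label{sec:prelim}

\subsection{Temporal graphs}

Each edge $e$ of our graphs has one real label $\lambda(e)$, and the labels are distinct. A path is \emph{temporal} if its labels increase along it. We say that $v$ \emph{reaches} $w$, and write $v\leadsto w$, if $v=w$ or there is a temporal path from $v$ to $w$. A walk with increasing labels is enough, since its closed subwalks can be erased. A \emph{source} is a vertex that reaches all vertices. For a temporal graph $\G$ and an interval $I$, let $\G_I$ be the spanning subgraph formed by the edges with labels in $I$. An edge \emph{leaves} a vertex set if exactly one of its endpoints is in the set.

The vertices reached from $u$ can be found by a scan. Start with $R=\{u\}$ and go through the edges in increasing order of label. Whenever the current edge leaves $R$, keep it and add its other endpoint to $R$. A temporal path made of scanned edges can use the current edge only as its last edge. Hence, by induction, $R$ is always the set that $u$ reaches through the scanned edges, and $u$ reaches all of $R$ through the kept edges. The kept edges form the \emph{foremost tree} of $u$. Scanning in decreasing order gives the \emph{hindmost tree} of $u$, which contains a temporal path to $u$ from every vertex that reaches $u$. Each tree has at most $n-1$ edges.

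\subsection{Random simple temporal graphs}

Let $\F_{n,p}$ denote the RSTG model. From now on, $\G$ is the complete graph $K_n$ with independent labels uniform on $[0,n]$. Only the order of the labels matters, so for every interval $I\subseteq[0,n]$ of length $np$, the graph $\G_I$ is a sample of $\F_{n,p}$.

We write $L=\log n$ for the natural logarithm of $n$, and assume that $n$ is large. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$. A function $p_0(n)$ is a \emph{sharp threshold} for a property if, for each fixed $\eps\in(0,1)$, the property a.a.s.\ fails at $(1-\eps)p_0$ and a.a.s.\ holds at $(1+\eps)p_0$. The properties in Table~\ref{tab:results} are preserved by adding edges, so their probabilities are non-decreasing in $p$.

\section{Warm-up: counting paths}\label{sec:paths}

A given path with $k$ edges, read in a given direction, is present and temporal in $\F_{n,p}$ with probability $p^k/k!$. We use this twice.

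\begin{lemma}\label{lem:early}
For distinct vertices $v,w$ of $\F_{n,p}$, we have $\prob[v\leadsto w]\le \ee^{np}/n$.
\end{lemma}
\begin{proof}
The expected number of temporal paths from $v$ to $w$ is at most $\sum_{k\ge1}n^{k-1}p^k/k!$.
\end{proof}

\begin{lemma}\label{lem:length}
A.a.s.\ every temporal path in $\G_{[0,4L]}$ has fewer than $12L$ edges.
\end{lemma}
\begin{proof}
It suffices to exclude temporal paths with exactly $k=\lceil12L\rceil$ edges. Their expected number is at most $n(4L)^k/k!\le n(4\ee L/k)^k\le n(\ee/3)^{12L}=n^{13-12\log3}=o(1)$.
\end{proof}

\section{Evolution of the reached set}\label{sec:growth}

Fix a vertex $v$. Let $R_s$ be the set of vertices that $v$ reaches in $\G_{[0,s]}$, and let $N_s=|R_s|$. For $f\colon\{1,\dots,n\}\to\mathbb R$, put $Df(n)=0$ and
\[
Df(k)=\frac{k(n-k)}{n}\bigl(f(k+1)-f(k)\bigr)\qquad(1\le k<n).
\]
This would be the drift of $f(N_s)$ if every edge leaving $R_s$ appeared at rate $1/n$. Some of these edges have already appeared and will never appear again. Part~(i) of the next lemma shows that, on average, this costs nothing. Part~(ii) is used only in Section~\ref{sec:other}.

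\begin{lemma}\label{lem:drift}
The function $\phi(s)=\expect f(N_s)$ is continuously differentiable on $[0,n)$, and
\begin{enumerate}[(i)]
\item $\phi'(s)\le\expect\,Df(N_s)$ if $f$ is non-increasing;
\item $\phi'(s)\le\frac{n}{n-s}\,\expect\,Df(N_s)$ if $f$ is non-decreasing.
\end{enumerate}
\end{lemma}
\begin{proof}
For an edge $e$ of $K_n$ and a non-empty vertex set $S$, let $J_e(S)=f(|S|+1)-f(|S|)$ if $e$ leaves $S$, and $J_e(S)=0$ otherwise. Then
\begin{equation}\label{eq:D}
Df(N_s)=\frac1n\sum_e J_e(R_s).
\end{equation}
Define $R^e_s$ in the same way as $R_s$, but in $\G-e$. When the scan from $v$ comes to $e$, the current set is $R^e_{\lambda(e)}$. Adding up the changes of $f$ during the scan gives
\[
f(N_t)=f(1)+\sum_{e:\ \lambda(e)\le t}J_e\bigl(R^e_{\lambda(e)}\bigr).
\]
The label $\lambda(e)$ is uniform on $[0,n]$ and independent of $\G-e$, so
\[
\phi(t)=f(1)+\frac1n\sum_e\int_0^t\expect J_e(R^e_s)\,ds.
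\]
The integrands are continuous, because a given $s$ is almost surely not a label. Thus
\begin{equation}\label{eq:russo}
\phi'(s)=\frac1n\sum_e\expect J_e(R^e_s).
\end{equation}
We compare \eqref{eq:russo} with the expectation of \eqref{eq:D} term by term.

(i) If $e$ leaves $R_s$, then no temporal path from $v$ in $\G_{[0,s]}$ uses $e$, since such paths stay inside $R_s$. In that case $R^e_s=R_s$. If $e$ does not leave $R_s$, then $J_e(R^e_s)\le0=J_e(R_s)$. In both cases $J_e(R^e_s)\le J_e(R_s)$.

(ii) The event $\lambda(e)>s$ is independent of $R^e_s$ and implies $R_s=R^e_s$. Since now $J_e\ge0$, we get $\expect J_e(R_s)\ge(1-s/n)\,\expect J_e(R^e_s)$.
\end{proof}

\begin{theorem}\label{th:tail}
For all vertices $v,w$ and every interval $I\subseteq[0,n]$ of length $s\le4L$,
\[
\prob[\,v\not\leadsto w\text{ in }\G_I\,]\le \ee^8\,nL\,\ee^{-s}.
\]
\end{theorem}
\begin{proof}
We may assume that $I=[0,s]$ and $w\ne v$. Let $\eta=1/L$, and consider the non-negative decreasing function
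\[
f(k)=\frac{n-k}{k-1+\eta}=\frac{n-1+\eta}{k-1+\eta}-1.
\]
For $1\le k\le n$,
\[
-Df(k)=\frac{k(n-k)}{n}\cdot\frac{n-1+\eta}{(k-1+\eta)(k+\eta)}
=\frac{k}{k+\eta}\cdot\frac{n-1+\eta}{n}\cdot f(k)\ge(1-2\eta)f(k),
\]
since each of the last two fractions is at least $1-\eta$. Lemma~\ref{lem:drift}(i) gives $\phi'\le-(1-2\eta)\phi$. As $\phi(0)=f(1)\le nL$ and $2\eta s\le8$, it follows that
\[
\phi(s)\le nL\,\ee^{-(1-2\eta)s}\le\ee^8\,nL\,\ee^{-s}.
\]
Finally, $(n-k)/(n-1)\le f(k)$ for all $k$. By symmetry among the vertices other than $v$, we have $\prob[w\notin R_s]=\expect[(n-N_s)/(n-1)]\le\phi(s)$.
\end{proof}

\section{Sharp thresholds for connectivity and spanners}\label{sec:thresholds}

\subsection{Temporal Connectivity}

\begin{theorem}\label{th:conn}
A graph from $\F_{n,p}$
\begin{enumerate}[(i)]
\item is a.a.s.\ not temporally connected if $np-3L\to-\infty$;
\item is a.a.s.\ temporally connected if $np-3L-\log L\to\infty$.
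\end{enumerate}
\end{theorem}
\begin{proof}
(i) Write $np=3b$, so that $n\ee^{-b}\to\infty$ and $b\le L$. The number $Z$ of isolated vertices in $G_{n,b/n}$ satisfies
\[
\expect Z=n(1-b/n)^{n-1}\sim n\ee^{-b},\qquad
\expect[Z(Z-1)]=n(n-1)(1-b/n)^{2n-3}\sim(\expect Z)^2.
\]
By Chebyshev's inequality, $Z\ge2$ a.a.s.

Reveal $\G_{[0,b]}$ and $\G_{[2b,3b]}$. From this information alone we can a.a.s.\ choose distinct vertices $v$ and $w$, with $v$ isolated in the first graph and $w$ isolated in the second. A temporal path from $v$ to $w$ in $\G_{[0,3b]}$ must start after time $b$ and end before time $2b$, so it lies in $\G_{(b,2b)}$.

Conditionally, the unrevealed labels are independent and uniform on a set of measure $n-2b$. Thus $\G_{(b,2b)}$ is a sample of $\F_{n,q}$, where $q=b/(n-2b)$, with the revealed edges removed. We have $nq=b+o(1)$. By Lemma~\ref{lem:early}, the conditional probability that $v$ reaches $w$ is at most $\ee^{b+o(1)}/n=o(1)$.

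(ii) By monotonicity we may assume that $np\le4L$. By Theorem~\ref{th:tail}, the expected number of pairs with $v\not\leadsto w$ is $O(n^3L\,\ee^{-np})=o(1)$.
\end{proof}

\subsection{Temporal Spanners}

Throughout this subsection we work in $\G_{[0,3a]}$, where
\begin{equation}\label{eq:a}
a=L+\omega\qquad\text{and}\qquad 2\log L\le\omega\le L/3.
\end{equation}
Note that $3a\le4L$ and $\ee^a\ge nL^2$. Fix a vertex $u$, the pivot, and define
\begin{align*}
\alpha(v)&=\min\{s\in[a,3a] : v\leadsto u\text{ in }\G_{[0,s]}\},\\
\beta(w)&=\min\{s\in[a,3a] : u\leadsto w\text{ in }\G_{[3a-s,3a]}\},
\end{align*}
taking the value $3a$ if the set is empty. The vertices and pairs that will need paths of their own are
\[
A=\{v:\alpha(v)>a\},\qquad B=\{w:\beta(w)>a\},\qquad M=\{(v,w):\alpha(v)+\beta(w)\ge3a\}.
\]

\begin{lemma}\label{lem:few}
A.a.s.\ each of $A$, $B$, and $M$ has at most $nL^2\ee^{-\omega}$ elements.
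\end{lemma}
\begin{proof}
Theorem~\ref{th:tail} gives $\prob[\alpha(v)>s]\le\ee^8nL\,\ee^{-s}$ for $a\le s\le3a$. Hence $\expect|A|=O(nL\,\ee^{-\omega})$, and
\[
\expect\,\ee^{\alpha(v)}=\ee^a+\int_a^{3a}\ee^s\,\prob[\alpha(v)>s]\,ds=\ee^a+O(nL^2)=O(\ee^a).
\]
The same estimates hold for $B$ and $\beta$. By Markov's inequality, with probability $1-O(1/L)$ we have simultaneously
\[
|A|,\,|B|\le nL^2\ee^{-\omega}\qquad\text{and}\qquad\sum_v\ee^{\alpha(v)},\ \sum_w\ee^{\beta(w)}\le nL\,\ee^a.
\]
On this event,
\[
|M|\le\sum_{v,w}\ee^{\alpha(v)+\beta(w)-3a}\le(nL\,\ee^a)^2\,\ee^{-3a}=nL^2\ee^{-\omega}.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:main}
A graph from $\F_{n,p}$ a.a.s.\ has
\begin{enumerate}[(i)]
\item no spanner, if $np-3L\to-\infty$;
\item a spanner with at most $2n+36nL^3\ee^{-\omega}$ edges, if $np\ge3(L+\omega)$ with $\omega$ as in~\eqref{eq:a};
\item a spanner with at most $(2+36/L)n$ edges, if $np\ge3L+12\log L$.
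\end{enumerate}
In particular, with $\delta$ as in~\eqref{eq:delta}, the property of having a spanner with at most $(2+\delta)n$ edges has the sharp threshold $3\log n/n$.
\end{theorem}
\begin{proof}
Part (i) is Theorem~\ref{th:conn}(i). For (ii), by monotonicity it suffices to find the spanner in $\G_{[0,3a]}$. By Theorem~\ref{th:conn}(ii), Lemma~\ref{lem:length}, and Lemma~\ref{lem:few}, a.a.s.\ this graph is temporally connected, its temporal paths have fewer than $12L$ edges, and $|A|+|B|+|M|\le3nL^2\ee^{-\omega}$. Assume all three properties. The first ensures that the sets defining $\alpha$ and $\beta$ are non-empty, and that the paths below exist. Let $H$ be the union of
\begin{enumerate}[(1)]
\item the hindmost tree of $u$ in $\G_{[0,a]}$ and the foremost tree of $u$ in $\G_{[2a,3a]}$;
\item a temporal path from $v$ to $u$ in $\G_{[0,\alpha(v)]}$, for each $v\in A$;
\item a temporal path from $u$ to $w$ in $\G_{[3a-\beta(w),3a]}$, for each $w\in B$;
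\item a temporal path from $v$ to $w$ in $\G_{[0,3a]}$, for each $(v,w)\in M$ with $v\ne w$.
\end{enumerate}
Then $H$ has at most $2n+12L\cdot3nL^2\ee^{-\omega}$ edges.

Let $v$ and $w$ be distinct vertices. If $(v,w)\in M$, then $v\leadsto w$ in $H$ by~(4). Otherwise $\alpha(v)<3a-\beta(w)$. By (1) or (2), $v$ reaches $u$ in $H$ using labels at most $\alpha(v)$. By (1) or (3), $u$ reaches $w$ in $H$ using labels at least $3a-\beta(w)$. Together these paths form a walk from $v$ to $w$ with increasing labels. Thus $H$ is a spanner, which proves~(ii).

Part (iii) is the case $\omega=4\log L$ of (ii). The last assertion follows from (i) and (iii), since $36/L\le\delta$.
\end{proof}

\section{Other degrees of reachability}\label{sec:other}

The remaining rows of Table~\ref{tab:results} need only one more application of Lemma~\ref{lem:drift}.

\begin{theorem}\label{th:other}
Let $v$ and $w$ be fixed distinct vertices of a graph from $\F_{n,p}$. Then a.a.s.
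\begin{enumerate}[(i)]
\item $v\not\leadsto w$, if $np-L\to-\infty$;
\item $v\leadsto w$, if $np-L-\log L\to\infty$;
\item $v$ is a source, if $np-2L-\log L\to\infty$;
\item no vertex is a source, if $np\le2L-3\log L$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:early}. For (ii) and (iii) we may assume that $np\le4L$ and apply Theorem~\ref{th:tail}, with a union bound over $w$ in the case of~(iii).

For (iv), let $t=2L-3\log L$ and $m=\lceil L\rceil$. The increasing function
\[
f(k)=\prod_{j=1}^{k-1}\Bigl(1+\frac{mn}{j(n-j)}\Bigr)
\]
satisfies $f(1)=1$ and $Df\le mf$. Lemma~\ref{lem:drift}(ii) therefore gives $\expect f(N_t)\le\exp\bigl(\frac{mtn}{n-t}\bigr)\le2\ee^{mt}$. For $j\le h=\lfloor n/3\rfloor$, the factors of $f(n)$ with indices $j$ and $n-j$ are each at least $1+m/j$. Hence $f(n)\ge\binom{h+m}{m}^2\ge\bigl(\frac{n}{3m}\bigr)^{2m}$, and
\[
\prob[N_t=n]\le\frac{\expect f(N_t)}{f(n)}\le2\Bigl(\frac{9m^2}{L^3}\Bigr)^m=o(1/n).
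\]
A union bound over $v$ shows that a.a.s.\ $\G_{[0,t]}$ has no source.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:conclusion}

All the upper bounds in Table~\ref{tab:results} come from the tail bound of Theorem~\ref{th:tail}. We have not revisited the results of~\cite{CRRZ} on spanners with $2n-2$ or $2n-4$ edges at $4\log n/n$, which are derived there from the source thresholds.

The argument leaves two questions unanswered. First, Theorem~\ref{th:main} has a gap of order $\log\log n$ in $np$. Does $\G_{[0,t]}$ a.a.s.\ have a spanner with $2n+o(n)$ edges at the very first time $t$ at which it is temporally connected? Second, for $p=(3+\eps)\log n/n$ with $0<\eps<1$, our spanner exceeds $2n$ by at most $n^{1-\eps/3+o(1)}$ edges. What is the smallest possible excess in this range?

\end{document}
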